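\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ch}{\mathsf{c}}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\kk}{\mathsf{k}}
\newenvironment{statement}
{\begin{center}\begin{minipage}{13cm}\itshape}
{\end{minipage}\end{center}}

\begin{document}

\begin{center}
{\Large\textbf{Interface entropy in class S theories\\[3mm]
as renormalized volume and Calabi's diastasis}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct the supergravity dual of the half BPS Janus interface between any two points on the conformal manifold of a class S theory without punctures. We then show that at large $N$ three quantities agree up to explicit constants: (1) the interface entropy, (2) the renormalized volume of a quasi-Fuchsian three-manifold, and (3) Calabi's diastasis. The construction and the relation between (1) and (2) extend to boundaries and junctions labeled by convex cocompact hyperbolic three-manifolds.
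\end{abstract}

\vskip .3cm

A conformal field theory with exactly marginal couplings admits Janus interfaces, hyperplanes at which the couplings jump~\cite{Bak}.
We study the half BPS ones~\cite{DGG} in the 4d $\mathcal N=2$ theories of class S~\cite{Gaiotto} that describe $N$ M5-branes on a closed Riemann surface of genus $g\geq2$.
The couplings are the moduli of the surface, so an interface is labeled by two points $\tau,\tau'$ of Teichm\"uller space.

We use the interface entropy of~\cite{Estes}.
Let $S$ be the entanglement entropy of a ball of radius $R$ centered on the interface, and let $S_\pm$ be the same quantity in the two theories without the interface.
With a UV cut-off $\epsilon$,
\begin{equation}\label{def}
S-\frac{S_++S_-}{2}=D_1\frac{R}{\epsilon}+D_0+o(1)\,,
\end{equation}
and $D_0$ is the universal part.

Prompted by a result in 2d~\cite{Bachas}, Goto and Okuda~\cite{GO} conjectured that $D_0=c_0\mathcal D$, where
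\begin{equation}\label{diastasis}
\mathcal D=K(\tau,\overline\tau)+K(\tau',\overline\tau')-K(\tau,\overline\tau')-K(\tau',\overline\tau)
\end{equation}
is Calabi's diastasis~\cite{Calabi}.
Here $K$ is the K\"ahler potential of the conformal manifold, normalized by $Z_{S^4}\propto e^{K/12}$~\cite{GGK}.
They found $c_0=-1/24$ for $\mathcal N=4$ super Yang-Mills at large $N$, and left open the construction of the holographic dual for class S theories.

The strongest general result that we know is due to Goto, Nagano, Nishioka, and Okuda~\cite{GNNO}, who derived $D_0=-\mathcal D/24$ by localization.
They treat Lagrangian theories, define $\mathcal D$ for nearby points, and assume that the conformal sphere partition function with the interface is the absolute value of the supersymmetric one.
Recent exact results~\cite{Karch,He,Gautason} concern $\mathcal N=4$ super Yang-Mills and its mass deformation.
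Here we solve the problem left open in~\cite{GO}.
Our theories have no known Lagrangian, the points $\tau,\tau'$ are arbitrary, and we compute the entanglement entropy itself, so that the assumption of~\cite{GNNO} is not needed.
We work throughout at leading order in $N$, using classical supergravity and the formula of~\cite{RT}.

Let us recall some hyperbolic geometry~\cite{KS}.
Let $(Y,h)$ be an oriented, non-compact, convex cocompact hyperbolic three-manifold whose boundary components at infinity have genus at least two.
Outside a compact set, each end has the form
\begin{equation}\label{end}
h=dr^2+\gamma(E\,\cdot\,,E\,\cdot\,)\,,\qquad E=\cosh r+\tfrac12e^{-r}b\,.
\end{equation}
Here $\gamma$ is the metric of curvature $-1$ on the boundary surface, and $b$ is a symmetric traceless Codazzi tensor, proportional to the real part of the Schwarzian differential of the end.
If $|\partial Y|$ is the total $\gamma$-area, the renormalized volume $V_R$ is defined by
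\begin{equation}\label{VR}
\mathrm{Vol}\{r\leq r_*\}=|\partial Y|\int_0^{r_*}\cosh^2r\,dr+V_R(Y)+\mathcal O(e^{-2r_*})\,,
\end{equation}
where the region on the left includes the compact part.
By the theorem of Bers~\cite{Bers}, each pair $\tau,\tau'$ determines a quasi-Fuchsian manifold $Y_{\tau,\tau'}$, diffeomorphic to a surface times $\mathbb R$, with $\tau$ at one end and $\tau'$ at the other.
For $\tau=\tau'$ it is Fuchsian, and $b=0$, $V_R=0$.

Our main result is the following.

\begin{statement}
For every $g\geq2$ and every pair $\tau,\tau'$ there is a smooth $OSp(2|4)$ invariant solution of eleven-dimensional supergravity whose two asymptotic regions are the Maldacena-N\'u\~nez vacua of $\tau$ and $\tau'$.
Its interface entropy is
\begin{equation}\label{main}
D_0=-\frac{N^3}{3\pi}\,V_R(Y_{\tau,\tau'})=-\frac1{24}\,\mathcal D\,,
\end{equation}
and the analytic continuation in $\mathcal D$ exists for all pairs.
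More generally, every $Y$ as above gives a smooth solution with one such region for each end, and $D_0=-N^3V_R(Y)/3\pi$.
\end{statement}

\noindent
In the last sentence we subtract in~(\ref{def}) half of the entropy of each theory involved.
A manifold with one end describes a boundary, and one with three or more ends describes a junction.

The solutions are built from one function $u$ on $Y$.
In an orthonormal frame, with coframe $e=(e^1,e^2,e^3)$, we define
\begin{equation}
\begin{gathered}
v=\nabla u\,,\qquad M=1+\nabla^2u\,,\qquad Q=\det M\,,\\
P=4u+2|v|^2\,,\qquad A=QM^{-1}-vv^T\,.
\end{gathered}
\end{equation}
We call $u$ admissible if the matrices $M$ and $A$ are positive definite, and we impose the Monge-Amp\`ere equation
\begin{equation}\label{MA}
Q=M(v,v)+P\,.
\end{equation}
An admissible solution has $P>0$, and
\begin{equation}\label{Ainv}
A^{-1}=\frac1Q\Big(M+\frac{Mv\,(Mv)^T}{P}\Big)\,,\qquad \det A=QP\,.
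\end{equation}
The internal space is the unit sphere bundle in $TY\oplus\mathbb C$, with fiber coordinates $(y,y_\perp e^{i\phi})$ obeying $|y|^2+y_\perp^2=1$.
We set
\begin{equation}
\begin{gathered}
T=\frac{P}{2Q}M\,,\qquad B=M^{-1}(v\times e)\,,\qquad Dy=\nabla y-B\times y\,,\\
\Delta=y_\perp^2+T(y,y)\,,\qquad \lambda^{-3}=8Q\Delta\,.
\end{gathered}
\end{equation}
In units with $\pi N\ell_p^3=1$, and with $AdS_4$ of unit radius, the metric is
\begin{equation}\label{metric}
\begin{split}
ds^2_{11}={}&\lambda^{-1}\big[ds^2_{AdS_4}+A^{-1}(e,e)\big]\\
&+2P\lambda^2\big[T^{-1}(Dy,Dy)+dy_\perp^2+y_\perp^2d\phi^2\big]\,.
\end{split}
\end{equation}
It has the form of the $S^4$ reduction ansatz~\cite{NVvN}, with the 7d Einstein frame metric
\begin{equation}\label{7d}
ds_7^2=(16QP)^{1/5}\big[ds^2_{AdS_4}+A^{-1}(e,e)\big]\,.
\end{equation}
The constant $u=1/4$ gives the known solution for M5-branes on a hyperbolic three-manifold~\cite{PS,GKW}.
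On a Fuchsian manifold, $u=\frac12\cosh^2r$ solves~(\ref{MA}) and gives the Maldacena-N\'u\~nez vacuum~\cite{MN,GM} in $AdS_4$ slicing.

We need two facts, proved in Appendices~\ref{app:susy} and~\ref{app:pde} respectively.
The first is a local computation.
The second is the analytic core of the paper.

\begin{statement}
{\upshape (I)} For any admissible solution of~(\ref{MA}), the metric~(\ref{metric}) and the flux~(\ref{flux}) form a smooth $OSp(2|4)$ invariant solution of eleven-dimensional supergravity with $N$ units of flux through $S^4$.

\medskip
{\upshape (II)} On every $Y$, equation~(\ref{MA}) has a unique smooth admissible solution such that in each end
\begin{equation}\label{asy}
u=\tfrac12\cosh^2r+\mathrm{const}+\mathcal O(e^{-\kappa r})
\end{equation}
for some $0<\kappa<2$.
The error bound also holds for derivatives measured with $dr^2+\gamma$.
\end{statement}

\noindent
As shown in Appendix~\ref{app:asy}, (\ref{asy}) implies
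\begin{equation}\label{asy7}
ds_7^2=2^{6/5}\big[\cosh^2r\,ds^2_{AdS_4}+dr^2+\tfrac12\gamma\big]\,,\qquad
T=\mathrm{diag}\big(1,\tfrac12-e^{-2r}b\big)\,,
\end{equation}
both up to relative errors $\mathcal O(e^{-(2+\kappa)r})$.
The connection $D$ tends to the Levi-Civita connection of $\gamma$ with error $\mathcal O(e^{-2r})$.
Thus each end approaches the vacuum of the corresponding surface, too fast for any further source to be present.
The solution on $Y_{\tau,\tau'}$ has the symmetry and the asymptotics of the Janus interface, and it is the vacuum when $\tau=\tau'$.
On these grounds we identify it as the dual.

We now compute the entropy.
Write $ds^2_{AdS_4}=(dz^2+dx^2_{1,2})/z^2$.
The minimal surface is the hemisphere $z^2+|\vec x|^2=R^2$ times the internal space~\cite{JO}.
The volume form of the second bracket in~(\ref{metric}) is $(\Delta/\det T)^{1/2}\,\vol_{S^4}$, and $\det T=P^3/8Q^2$.
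The area element along the internal space, including the warp factor of the hemisphere, is therefore
\begin{equation}\label{area}
\lambda^{-5/2}(QP)^{-1/2}\,(2P\lambda^2)^2\Big(\frac{8Q^2\Delta}{P^3}\Big)^{1/2}\vol\wedge\vol_{S^4}=4\,\vol\wedge\vol_{S^4}\,,
\end{equation}
where $\vol$ is the hyperbolic volume form.
All dependence on $u$ has dropped out.

By~(\ref{asy7}), the Fefferman-Graham coordinate of $AdS_5$ in an end is $z/f$ with
\begin{equation}
f=\cosh r\,\big(1+\mathcal O(e^{-(2+\kappa)r})\big)\,.
\end{equation}
As in~\cite{Estes}, we extend $f$ to an arbitrary positive function on $Y$ and keep the region $z\geq\epsilon f$.
Put $\Lambda=R/\epsilon$.
The truncated hemisphere has area $2\pi(\Lambda/f-1)$.
With $G_{11}=16\pi^7\ell_p^9=16\pi^4/N^3$ and $\mathrm{Vol}(S^4)=8\pi^2/3$ we obtain
\begin{equation}\label{S}
S=\frac{N^3}{3\pi}\int_{f\leq\Lambda}\Big(\frac\Lambda f-1\Big)\vol
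=\frac{N^3}{3\pi}\,\Lambda\int_0^\Lambda V(\ell)\,\frac{d\ell}{\ell^2}\,,
\end{equation}
where $V(\ell)=\mathrm{Vol}\{f\leq\ell\}$.
The subtraction in~(\ref{def}) is given by the same formula with $V$ replaced by $V_0(\ell)=|\partial Y|\int\cosh^2r\,dr$, the integral being over $r\geq0$, $\cosh r\leq\ell$.
Equation~(\ref{VR}) gives $V-V_0=V_R+\mathcal O(\ell^{-\kappa})$.
Hence
\begin{equation}
\Lambda\int_0^\Lambda(V-V_0)\frac{d\ell}{\ell^2}
=\Lambda\int_0^\infty(V-V_0)\frac{d\ell}{\ell^2}-V_R+\mathcal O(\Lambda^{-\kappa})\,.
\end{equation}
The choice of $f$ affects only $D_1$, and $D_0=-N^3V_R/3\pi$ for every $Y$.

It remains to compare $V(\tau,\tau'):=V_R(Y_{\tau,\tau'})$ with the diastasis.
Tachikawa and Yonekura~\cite{TY} computed the Zamolodchikov metric at large $N$.
In the normalization of~\cite{GGK} it is
\begin{equation}\label{Zam}
\partial_I\overline\partial_{\bar J}K=\frac{2N^3}{\pi}\,g^{\rm WP}_{I\bar J}\,,\qquad
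g^{\rm WP}_{I\bar J}=\int\mu_I\,\overline{\mu_J}\;dA_\gamma\,,
\end{equation}
where the $\mu_I$ are harmonic Beltrami differentials.
The comparison is a short consequence of the following known properties of the symmetric function $V$~\cite{Bers,McMullen,TT,KS}.
At fixed $\tau'$ it is a K\"ahler potential, $\partial_I\overline\partial_{\bar J}V=\frac14g^{\rm WP}_{I\bar J}$.
Its derivative $\partial_\tau V$ is a constant multiple of the Schwarzian differential of the end $\tau$, which is holomorphic in $\overline\tau'$ and vanishes at $\tau=\tau'$.

Fix $\tau_0$ and put $k(\tau)=V(\tau,\tau_0)$, so that we may take $K=8N^3k/\pi$.
The function $k(\tau)+k(\tau')-V(\tau,\tau')$ is annihilated by $\partial_\tau\partial_{\overline\tau}$, $\partial_{\tau'}\partial_{\overline\tau'}$, and $\partial_\tau\partial_{\tau'}$.
It is thus pluriharmonic in $(\tau,\overline\tau')$.
Since Teichm\"uller space is simply connected, it equals $2\,\mathrm{Re}\,k(\tau,\overline\tau')$ for a globally defined holomorphic function $k(\tau,\overline\tau')$.
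On the diagonal $V=dV=0$, so $k(\tau,\overline\tau)=k(\tau)$ after a shift by an imaginary constant.
Therefore $k(\tau,\overline\tau')$ is the analytic continuation of $k$, and
\begin{equation}
\mathcal D=\frac{8N^3}{\pi}\,V_R(Y_{\tau,\tau'})\,.
\end{equation}
This completes the derivation of~(\ref{main}).
The constant $-1/24$ was not an input, and it agrees with~\cite{GO,GNNO}.

Known results on $V_R$ now describe the entropy far from the diagonal.
By~\cite{BBB}, $V_R>0$ for $\tau\neq\tau'$, so every non-trivial Janus interface has $D_0<0$.
By~\cite{Brock,Schlenker}, $-D_0/N^3$ is comparable to the Weil-Petersson distance between $\tau$ and $\tau'$, up to multiplicative and additive constants that depend only on $g$.
For a pseudo-Anosov S-duality $\varphi$ with mapping torus $Y_\varphi$, the results of~\cite{KM,Schlenker} give
\begin{equation}
\lim_{n\to\infty}\frac1n\,D_0(\tau,\varphi^n\tau)=-\frac{N^3}{3\pi}\,\mathrm{Vol}(Y_\varphi)\,.
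\end{equation}
The entropy per duality wall is thus minus the $S^3$ free energy of the 3d theory of M5-branes on $Y_\varphi$~\cite{GKL}.

Several questions remain.
We have not treated punctures or $1/N$ corrections, and we have not excluded other saddles with the same asymptotics.
It would also be interesting to extract from~(\ref{metric}) the reflection and transmission coefficients asked about in~\cite{GO}.

\appendix

\section{Supersymmetry and regularity}\label{app:susy}

\subsection{The conditions to be checked}

We use the following result of~\cite{GMMW}, in the form given in Section~3 of~\cite{GV}; see also~\cite{GMPS}.
Let $\sin\vartheta=\lambda^{3/2}\rho$ and $\hat\rho=\lambda\,d\rho/(2\cos\vartheta)$.
Consider
\begin{align}
ds^2_{11}&=\lambda^{-1}ds^2_{AdS_4}+ds^2_{SU(2)}+\hat w^2+\hat\rho^2+\tfrac14\lambda^2\rho^2d\phi^2\,,\\
G_4&=\tfrac12\,d\phi\wedge d\beta\,,\qquad \beta=\lambda^{-1/2}\cos\vartheta\,J^3\,,\label{flux}
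\end{align}
where $J^1,J^2,J^3$ define an $SU(2)$ structure in four directions and $\partial_\phi$ is a symmetry.
This is an $\mathcal N=2$ $AdS_4$ solution if
\begin{equation}\label{GV}
\begin{gathered}
d\big(\lambda^{-1}\cos\vartheta\,\hat w\big)=\lambda^{-1/2}\big(J^1+\sin\vartheta\,\hat w\wedge\hat\rho\big)\,,\\
d\big(\lambda^{-3/2}J^3\wedge\hat w-\rho\,J^2\wedge\hat\rho\big)=0\,,\\
d\big(J^2\wedge\hat w+J^3\wedge\hat\rho/\sin\vartheta\big)=0\,.
\end{gathered}
\end{equation}

Dot and cross products of vector-valued forms will include the wedge product.
For a vector-valued one-form $\alpha$ we write $\star\alpha=\frac12\alpha\times\alpha$ and $\alpha^{123}=\alpha^1\wedge\alpha^2\wedge\alpha^3$.
Put $\theta=Me=e+\nabla v$ and $\zeta=\nabla y$.
Since $h$ has curvature $-1$,
\begin{equation}\label{struct}
\nabla e=0\,,\qquad \nabla\theta=\star e\times v\,,\qquad \nabla\zeta=\star e\times y\,.
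\end{equation}
We also have $dP=4\,v\cdot\theta$, $B=Mv\times\theta/Q$, and $M\star\theta=Q\star e$.

Define
\begin{equation}
\begin{gathered}
\rho=2\sqrt{2P}\,y_\perp\,,\qquad t=\frac{\rho}{2z^2}\,,\qquad \eta=2\Big(\frac{v\cdot\theta}{P}-\frac{dz}z\Big)\,,\\
\hat e=e+v\,\frac{dz}{z}\,,\qquad \xi=Dy+Ty\,\eta\,,
\end{gathered}
\end{equation}
so that $d\log t=\eta+d\log y_\perp$.
Equations~(\ref{MA}), (\ref{Ainv}), and $y\cdot Dy+y_\perp dy_\perp=0$ give
\begin{gather*}
dz^2/z^2+A^{-1}(e,e)=Q^{-1}\big[M(\hat e,\hat e)+\tfrac14P\eta^2\big]\,,\\
T^{-1}(Dy,Dy)+dy_\perp^2+\Delta\,\eta^2=T^{-1}(\xi,\xi)+(dy_\perp+y_\perp\eta)^2\,.
\end{gather*}
Since $2P\lambda^2\Delta=P/(4\lambda Q)$, the metric~(\ref{metric}) becomes
\begin{equation}\label{cone}
\frac{dx^2_{1,2}}{\lambda z^2}+\frac{M(\hat e,\hat e)}{\lambda Q}+4\lambda^2Q\,M^{-1}(\xi,\xi)+\lambda^2z^4(dt^2+t^2d\phi^2)\,.
\end{equation}
The two middle terms carry the $SU(3)$ structure with complex coframe $(\lambda Q)^{-1/2}M^{1/2}\hat e+2i\lambda Q^{1/2}M^{-1/2}\xi$.
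Its invariant forms are
\begin{equation}\label{JO}
\begin{gathered}
J=2\lambda^{1/2}\,\hat e\cdot\xi\,,\qquad
\mathrm{Re}\,\Omega=4\lambda^{3/2}\big(2\Delta\,\hat e^{123}-M\hat e\cdot\star\xi\big)\,,\\
\mathrm{Im}\,\Omega=2(M^{-1}\!\star\hat e)\cdot\xi-\xi^{123}/\Delta\,.
\end{gathered}
\end{equation}

We have $\lambda^3\rho^2=Py_\perp^2/(Q\Delta)$, which lies strictly between $0$ and $1$ unless $y_\perp=0$ or $y=v=0$.
We work away from these loci until Appendix~\ref{app:reg}.
Let $\hat z=\lambda^{-1/2}dz/z$.
By~(\ref{cone}) the one-form $\lambda z^2dt=\cos\vartheta\,\hat\rho-\sin\vartheta\,\hat z$ has unit norm, and hence so does $\hat\rho$.
The unit form $\hat n=\sin\vartheta\,\hat\rho+\cos\vartheta\,\hat z$ is orthogonal to $dt$, so we can define $\hat w$ and $J^i$ by
\begin{equation}
J=J^1+\hat w\wedge\hat n\,,\qquad \Omega=(J^3+iJ^2)\wedge(\hat w+i\hat n)\,.
\end{equation}
They are independent of $z$ and orthogonal to $\hat z$ and $\hat\rho$, and the metric takes the required form.
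On $z=1$ we have $\hat n=\sin\vartheta\,\hat\rho$, and on $t=1$ we have $\hat n=\hat\rho/\sin\vartheta$.
The three conditions~(\ref{GV}) therefore follow, in order, from the closure of
\begin{equation}\label{three}
z^{-1}\lambda^{-1/2}J\,,\qquad \lambda^{-3/2}\,\mathrm{Re}\,\Omega\,\big|_{z=1}\,,\qquad \mathrm{Im}\,\Omega\,\big|_{t=1}\,.
\end{equation}

\subsection{Closure of the three forms}

Expanding the definition of $\xi$ gives
\begin{equation}
\xi=\zeta+G\theta-2Ty\,\frac{dz}z\,,\qquad G=\frac{My\,v^T+Mv\,y^T-M(y,v)}{Q}\,.
\end{equation}
The matrix $GM$ is symmetric, so $e\cdot G\theta=0$.
Also $v\cdot G\theta+2\,Ty\cdot e=y\cdot\theta$ by~(\ref{MA}).
The first form is then exact:
\begin{equation}
z^{-1}\lambda^{-1/2}J=\frac2z\Big[\hat e\cdot\zeta-(y\cdot\theta)\wedge\frac{dz}z\Big]=-2\,d\big(z^{-1}y\cdot\hat e\big)\,.
\end{equation}

For the second form we use
\begin{gather*}
\theta\times G\theta=(\tr G-G^T)\star\theta=-v\,(y\cdot\star e)-y\,(v\cdot\star e)\,,\\
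\theta\cdot\star(G\theta)=\tfrac12\big[(\tr G)^2-\tr G^2\big]\,Q\,\vol=-M(y,y)M(v,v)\,Q^{-1}\vol\,.
\end{gather*}
Together with~(\ref{MA}) these give, at $z=1$,
\begin{align}
\tfrac14\lambda^{-3/2}\mathrm{Re}\,\Omega
&=\big(2y_\perp^2+M(y,y)\big)\vol-\theta\cdot\star\zeta\nonumber\\
&\qquad+(y\cdot\star e)\wedge(v\cdot\zeta)+(v\cdot\star e)\wedge(y\cdot\zeta)\nonumber\\
&=(2-|y|^2)\,\vol-e\cdot\star\zeta+d\big[(v\cdot y)(y\cdot\star e)-v\cdot\star\zeta\big]\,.
\end{align}
The last step uses $\nabla\!\star\zeta=y\,(\star e\cdot\zeta)-\star e\wedge(y\cdot\zeta)$, which follows from~(\ref{struct}).
The same identity shows that $(2-|y|^2)\vol$ and $e\cdot\star\zeta$ both have exterior derivative $2\,\vol\wedge(y\cdot\zeta)$.
So the second form is closed.

On $t=1$ we have $\eta=y\cdot\zeta/y_\perp^2$, which is closed, and $dz/z=v\cdot\theta/P-\eta/2$.
It follows that
\begin{equation}
2M^{-1}\!\star\hat e=\Pi-\eta\wedge B\,,\qquad \frac{\xi^{123}}{\Delta}=\frac{(Dy)^{123}}{y_\perp^2}\,,\qquad \Pi:=\frac2P\,A\star e\,.
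\end{equation}
The two-form $\Pi$ satisfies
\begin{equation}\label{Pi}
T\Pi=\star e-\star B\,,\qquad \nabla\Pi=-\frac{4Mv}{P}\,\vol=-\Pi\times B\,.
\end{equation}
The first identity follows from $\star B=Mv\,(v\cdot\star e)/Q$.
For the second, $A\star e=\star\theta-v(v\cdot\star e)$ and~(\ref{struct}) give $\nabla(A\star e)=(4v-2Mv)\vol$, while $dP\wedge A\star e=4Pv\,\vol$.
For the third, $Q\,\Pi\times B=Mv\,(\Pi\cdot\theta)-\theta\wedge(\Pi\cdot Mv)$, where $\Pi\cdot\theta=(4Q/P+2)\vol$ and $\Pi\cdot Mv=2\,v\cdot\star e$.

Using~(\ref{Pi}) and $Dy=\zeta-B\times y$ we find
\begin{gather*}
\Pi\cdot Dy=d(y\cdot\Pi)\,,\qquad B\cdot Dy=B\cdot\zeta-2\,y\cdot\star B\,,\\
(Dy)^{123}=\zeta^{123}+(y\cdot\zeta)\wedge(y\cdot\star B-B\cdot\zeta)\,.
\end{gather*}
On substitution into~(\ref{JO}) all terms containing $B$ cancel:
\begin{equation}
\mathrm{Im}\,\Omega\,\big|_{t=1}=d(y\cdot\Pi)+\eta\wedge(y\cdot\star e)-\zeta^{123}/y_\perp^2\,.
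\end{equation}
Both $\eta\wedge(y\cdot\star e)$ and $\zeta^{123}/y_\perp^2$ have exterior derivative $(\star e\cdot\zeta)\wedge\eta$.
So the third form is closed.

\subsection{Regularity and flux}\label{app:reg}

The metric~(\ref{metric}) is smooth because $M$, $A$, $P$, and $\Delta$ are positive.
The form $\mathrm{Im}\,\Omega$ in~(\ref{JO}) is smooth in the variables $y$ on the closed ball $|y|\leq1$, and so is $\beta=\iota_{z\partial_z}\mathrm{Im}\,\Omega$.
The form $\mathrm{Im}\,\Omega+\frac12d\log t\wedge\beta$ is $z$-independent and has no $dz$ component, so it equals the third form in~(\ref{three}).
Hence $d\log t\wedge d\beta=2\,d\,\mathrm{Im}\,\Omega$ is smooth up to $|y|=1$.
This forces $d\beta=y_\perp^2\alpha_3+d(y_\perp^2)\wedge\alpha_2$ with smooth forms $\alpha_2,\alpha_3$, and $G_4$ is therefore smooth at $y_\perp=0$.

The loci excluded above have codimension at least two.
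The field equations hold there by continuity, and the Killing spinors extend across them because they are parallel for a smooth connection.
Finally, on the sphere $|y|=1$ in a fiber, $\beta=2\,Ty\cdot\star dy/\Delta$ is twice the unit area form.
Thus $|\int_{S^4}G_4|=8\pi^2=(2\pi\ell_p)^3N$.
This proves (I).

\section{Solution of the Monge-Amp\`ere equation}\label{app:pde}

We use the continuity method.
Standard elliptic theory is taken from~\cite{GT}.
We extend $r$ smoothly to $Y$, fix $0<\alpha<1$, and measure uniform H\"older norms with a metric equal to $dr^2+\gamma$ in the ends.
We abbreviate $\ch=\cosh r$ and $\sh=\sinh r$.
Notation introduced in Appendix~\ref{app:susy} is not used here.

\subsection{The path of equations}

Let $\pm\beta=\mathcal O(e^{-r})$ be the eigenvalues of $\frac12e^{-r}b$.
The shape operator $\kk$ of a level surface of $r$ has eigenvalues $(\sh\mp\beta)/(\ch\pm\beta)$.
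Choose $r_0$ so that~(\ref{end}) holds and $\kk>0$ for $r\geq r_0$.
Define $u_0(r)$ by $u_0=1$ for $r\leq r_0$ and $u_0'=\chi\,\ch\sh$, where $\chi(r)$ is smooth and increases from $0$ to $1$ on $[r_0,r_0+1]$.
For this function $M=\mathrm{diag}(1+u_0'',\,1+u_0'\kk)>0$.
The tangential block of $A$ is positive, and
\begin{equation}
A_{rr}=\det(1+u_0'\kk)-u_0'^2=1+\frac{2u_0'(\ch\sh+\beta^2)-u_0'^2}{\ch^2-\beta^2}\geq1\,.
\end{equation}
So $u_0$ is admissible.
For large $r$ we have $M_{rr}=2\ch^2$, $A_{rr}=\ch^2+\mathcal O(e^{-2r})$, and $P=2\ch^4+\mathrm{const}$.
Since $Q-M(v,v)=M_{rr}A_{rr}$, the error $F[u_0]$ is bounded, where $F=Q-M(v,v)-P$.

For $0\leq t\leq1$ consider the equation
\begin{equation}\label{Ft}
F_t[u]:=Q-M(v,v)-\nu P=0\,,\qquad \nu=1+(1-t)\frac{F[u_0]}{P[u_0]}\,.
\end{equation}
The function $\nu=1+\mathcal O(e^{-4r})$ is bounded above and below by positive constants, and $F_t[u_0]=tF[u_0]$.
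Thus $u_0$ is a solution at $t=0$, and $t=1$ is~(\ref{MA}).
The linearization of $F_t$ is
\begin{equation}
L=\mathcal L-4\nu\,,\qquad \mathcal L=A^{ij}\nabla_i\nabla_j-(2Mv+4\nu v)\cdot\nabla\,,
\end{equation}
which is elliptic at admissible functions.

Write $u=u_0+\psi$ and $\psi=e^{2r}w$.
In an end, let $\mathcal P$ denote any polynomial in $w,\partial w,\partial^2w$ whose coefficients are smooth in $e^{-2r}$ and in the point of the surface.
From~(\ref{end}), with $\perp$ denoting tangential components,
\begin{equation}
v_r,\,M_{rr}=e^{2r}\mathcal P\,,\qquad v_\perp,\,M_{r\perp}=e^r\mathcal P\,,\qquad M_\perp=v_r\,1+\mathcal P\,.
\end{equation}
Both $Q$ and $M(v,v)$ then equal $M_{rr}v_r^2+e^{4r}\mathcal P$, and the leading terms cancel in $F_t$:
\begin{equation}\label{poly}
e^{-4r}F_t[u]=\mathcal P\,.
\end{equation}
At $e^{-2r}=0$ this polynomial does not depend on $t$, and $b$ enters it only through $\tr b=0$.
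Its linear part can therefore be read off from the Fuchsian solution.
There $M=\ch^2\,\mathrm{diag}(2,1,1)$ and $A=\mathrm{diag}(\ch^2,2\ch^4,2\ch^4)$, so $L=\ch^2(\partial_r^2+2\Delta_\gamma)-4\ch\sh\,\partial_r-4$.
We conclude that
\begin{equation}\label{model}
e^{-2r}L\ \longrightarrow\ \tfrac14\big(\partial_r^2-4\partial_r+2\Delta_\gamma\big)
\end{equation}
as $r\to\infty$ and $w\to0$ in $C^2$.
In particular $u$ is admissible wherever $r$ is large and $w$ is small in $C^2$.

\subsection{Openness, uniqueness, and the bound on $\psi$}

Let $\mathcal U$ be the open set of $\psi\in e^rC^{2,\alpha}$ for which $u_0+\psi$ is admissible.
For $M>0$, the condition $A>0$ says that $(\det M|_{n^\perp})^{1/2}>|n\cdot v|$ for all unit vectors $n$.
The left side is concave in $M$, so $\mathcal U$ is convex.
The difference of $F_t$ at two points of $\mathcal U$ is therefore $\overline L$ applied to their difference, where $\overline L$ is the average of $L$ over the segment joining them.
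This operator is elliptic, has zeroth order coefficient $-4\nu$, and obeys~(\ref{model}).

For $j=1,3$ and a large constant $C$, the function $b_j=e^{jr}+C$ satisfies $e^{-2r}\overline Lb_j\leq-c\,b_j$ with some $c>0$.
For large $r$ this follows from~(\ref{model}), since $j^2-4j=-3$.
On the remaining compact set it follows from $\overline LC=-4\nu C$.
The maximum principle, applied to $\pm\psi-\varepsilon b_3$ with $\varepsilon\to0$, gives
\begin{equation}\label{mp}
\sup|\psi|\leq\frac{\sup|\overline L\psi|}{4\inf\nu}\qquad\text{for }\psi\in e^rC^{2,\alpha}\,.
\end{equation}
Hence the solution of~(\ref{Ft}) in $\mathcal U$ is unique.
Since $\overline L\psi=-tF[u_0]$ for a solution, we also get $\sup|\psi|\leq C$ uniformly in $t$.

By~(\ref{poly}), $e^{-2r}F_t$ is a smooth map from $\mathcal U$ to $e^rC^{0,\alpha}$.
Its derivative $e^{-2r}L$ is injective by~(\ref{mp}).
It is also surjective: solve the Dirichlet problem on $\{r\leq r_*\}$, bound the solution by a multiple of $b_1$, and let $r_*\to\infty$ using the Schauder estimates.
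The set of $t$ for which~(\ref{Ft}) has a solution in $\mathcal U$ is thus open.

To prove that it is closed we derive estimates uniform in $t$.
Solutions are smooth by elliptic regularity.
At the minimum of $u$ we have $v=0$ and $M\geq1$, so $4\nu u\geq1$ there.
Consequently $p:=\nu P$ has a uniform positive lower bound.

\subsection{Estimates in the ends}

We first rewrite the equation.
For fixed $v$ and $p>0$, let $\Gamma$ be the set of $M>0$ with $Q\geq M(v,v)+p$.
It is closed, and it is preserved by adding a non-negative matrix because $A>0$ on it.
It is also convex.
Indeed, with the first axis along $v$, the inequality reads $(\det M')^{1/2}\geq(|v|^2+p/M_{11})^{1/2}$, where $M'$ is the Schur complement of $M_{11}$.
The left side is concave in $M$ and the right side is convex.

In local coordinates let $\mathcal G(\partial^2w,\partial w,w,x)$ be the largest $s$ such that the Hessian $\partial^2w-s\,1$ corresponds to a point of $\Gamma$.
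Then~(\ref{Ft}) is $\mathcal G=0$, and $\mathcal G$ is non-decreasing and concave in $\partial^2w$.
By~(\ref{poly}), (\ref{model}), and the implicit function theorem, $\mathcal G$ is smooth and uniformly elliptic near the zero jet, uniformly for large $r$.

We now use Savin's theorem~\cite{Savin}.
Suppose that an operator on the unit ball is non-decreasing in the Hessian when $|w|,|\partial w|\leq\delta$, vanishes at the zero jet, and is $C^2$ and uniformly elliptic in the $\delta$-neighborhood of that jet.
Then every solution with $\sup|w|\leq\delta'$ has $C^{2,\alpha}$ norm at most $\delta$ on the half ball.
Here $\delta'$ depends only on $\delta$, $\alpha$, the dimension, and the bounds on the operator.

Our operator is $\mathcal O(e^{-4r})$ at the zero jet rather than zero.
In terms of $w$, the limit~(\ref{model}) is $\frac14(\partial_r^2-4+2\Delta_\gamma)$, whose Dirichlet problem on a finite piece of the cylinder is invertible.
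So on every piece of length four at large $r$, the implicit function theorem gives an exact solution $w_*$ of size $\mathcal O(e^{-4r})$ in $C^{4,\alpha}$.
We apply the theorem to $w-w_*$, which is $\mathcal O(e^{-2r})$ by the bound on $\psi$.

It follows that $w$ is as small as we like in $C^{2,\alpha}$ for $r\geq r_1$, with $r_1$ independent of $t$.
The Schauder estimates for $\overline L\psi=-tF[u_0]$ and the usual bootstrap then bound $\psi$ uniformly in every $C^k$ on $r\geq r_1+1$.

\subsection{Estimates on the compact part}

Consider the region $r\leq r_1+2$.
Since $u$ is bounded near it and $\nabla^2u>-1$, integration along unit geodesics bounds $|v|$.
We bound the largest eigenvalue $m$ of $M$ by an argument of Pogorelov type.
The new point is to control the term $M(v,v)$, which contains second derivatives.
We may assume $m\geq1$, and $C$ will denote uniform constants.

Because $\tr(AM)=3Q-M(v,v)$, the equation gives
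\begin{equation}\label{e1}
\mathcal Lu=3p-\tr A-4\nu|v|^2\leq C-\tr A\,.
\end{equation}
Differentiating the equation once and commuting derivatives, we get
\begin{equation}\label{e2}
\mathcal L\,\tfrac12|v|^2\geq\tr\big(A(M-1)^2\big)-C(1+\tr A)\geq\tfrac12\,p\,m-C(1+\tr A)\,.
\end{equation}
In the second step we used $(M-1)^2\geq\frac12M^2-1$ and $\tr(AM^2)=Q\tr M-|Mv|^2\geq pm$.

At a given point let $e_1$ be a unit eigenvector for $m$, extended by radial parallel transport.
We claim that at this point
\begin{equation}\label{e3}
\mathcal L\log M_{11}\geq-C(m+\tr A)\,.
\end{equation}
Denote by a dot the derivative along the geodesic tangent to $e_1$, and put
\begin{equation}
\begin{gathered}
X=M^{-1/2}\dot MM^{-1/2}\,,\qquad n=Q^{-1/2}M^{1/2}v\,,\qquad n'=Q^{-1/2}M^{1/2}\dot v\,,\\
\varepsilon=p/Q=1-|n|^2\,,\qquad \sigma=\dot p/Q\,.
\end{gathered}
\end{equation}
The first two derivatives of $Q=M(v,v)+p$ are
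\begin{gather}
\tr X=X(n,n)+2\,n\cdot n'+\sigma\,,\label{d1}\\
\tr(A\ddot M)-2M(v,\ddot v)-\ddot p=Q\,q\,,\label{d2}
\end{gather}
where $q=\tr X^2-(\tr X)^2+4X(n,n')+2|n'|^2$.

Since $\dot v=(m-1)e_1$, we can complete $e_1$ to an orthonormal basis in which $n'=(n_1',0,0)$ and $n=(n_1,n_2,0)$.
Set
\begin{equation}
j=X(n,e_1)\,,\qquad a=X_{11}+X_{22}\,,\qquad I=|Xe_1|^2-j^2\geq\varepsilon X_{11}^2\,.
\end{equation}
Then
\[
q=2I+2X_{23}^2+2(n_1'+j)^2-2a\,(X_{11}+X_{33})\,,
\]
while~(\ref{d1}) says
\[
X_{11}+X_{33}=\varepsilon X_{11}-(1-n_2^2)\,a+2n_1(n_1'+j)+\sigma\,.
\]
Combining the two we obtain
\begin{align}
q&=2I+2X_{23}^2+2(n_1'+j-n_1a)^2+2\varepsilon a^2-2a(\varepsilon X_{11}+\sigma)\nonumber\\
&\geq2I-\frac{(\varepsilon X_{11}+\sigma)^2}{2\varepsilon}\ \geq\ \frac43\,I-\frac{2\sigma^2}{\varepsilon}\,.\label{q}
\end{align}

Now $QI=A(\dot Me_1,\dot Me_1)/m$ and $Q\sigma^2/\varepsilon=\dot p^2/p\leq Cm^2$.
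Also $\ddot p\geq4\nu\,v\cdot\ddot v-Cm$.
Commuting derivatives gives
\[
\nabla M_{11}=\dot Me_1+\mathcal O(1)\,,\qquad \ddot v=\dot Me_1\,,\qquad \nabla_i\nabla_jM_{11}=\ddot M_{ij}+\mathcal O(m)\,.
\]
From~(\ref{d2}) and~(\ref{q}) we therefore get
\begin{equation}
\mathcal LM_{11}\geq\frac{4}{3m}\,A(\dot Me_1,\dot Me_1)-Cm(m+\tr A)\,.
\end{equation}
On the other hand $A(\nabla M_{11},\nabla M_{11})\leq\frac43A(\dot Me_1,\dot Me_1)+C\tr A$.
These two inequalities give~(\ref{e3}).

Consider $\log m+\frac12C_1|v|^2-C_2u$ on $r\leq r_1+2$.
It is already bounded on the boundary.
At an interior maximum, the same expression with $M_{11}$ in place of $m$ also has a local maximum.
Then~(\ref{e1}), (\ref{e2}), and~(\ref{e3}) give
\begin{equation}
0\geq\big(\tfrac12C_1p-C\big)m+(C_2-CC_1-C)\tr A-C(C_1+C_2)\,.
\end{equation}
Choosing first $C_1$ and then $C_2$ large, we conclude that $m\leq C$.

Since $Q\geq p$ and $A\geq pM^{-1}$, both $M$ and $A$ are now uniformly bounded and uniformly positive.
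The Evans-Krylov theorem applies to the concave equation $\mathcal G=0$, and the Schauder estimates bound all higher derivatives.

Altogether $\psi$ is bounded in $C^k(Y)$ for every $k$, uniformly in $t$.
Any sequence of solutions then has a subsequence converging in $e^rC^{2,\alpha}$, and the limit is admissible.
The set of solvable $t$ is closed, and so it contains $t=1$.

\subsection{Asymptotic behavior}\label{app:asy}

Since $\psi$ is bounded with all its derivatives, (\ref{poly}) and~(\ref{model}) give
\begin{equation}
\big(\partial_r^2-4\partial_r+2\Delta_\gamma\big)\psi=\mathcal O(e^{-2r})\,.
\end{equation}
An eigenfunction of $-\Delta_\gamma$ with eigenvalue $\ell\geq0$ has radial exponents $2\pm\sqrt{4+2\ell}$, and boundedness excludes the growing one.
The zero mode thus tends to a constant at the rate $e^{-2r}$, and the rest decays exponentially in $L^2$ because of the spectral gap.
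Interpolation with the $C^k$ bounds, or the Schauder estimates, gives the same for derivatives.
This is~(\ref{asy}), and (II) is proved.

Finally we derive~(\ref{asy7}).
Let $o$ stand for $\mathcal O(e^{-(2+\kappa)r})$.
From~(\ref{end}) and~(\ref{asy}),
\begin{equation}
\begin{gathered}
v_r=\ch\sh\,(1+o)\,,\qquad M_{rr}=2\ch^2(1+o)\,,\qquad v_\perp,\,M_{r\perp}=e^r\,o\,,\\
M_\perp=1+v_r\kk+o=\ch^2\big(1-2e^{-2r}b+o\big)\,.
\end{gathered}
\end{equation}
As $b$ is traceless, $P=2\ch^4(1+o)$ and $Q=2\ch^6(1+o)$.
This gives $T$.
Substitution in~(\ref{Ainv}) and~(\ref{7d}) gives the metric, in which the $b$ in $M_\perp$ cancels against that in $E^2=\ch^2(1+2e^{-2r}b+o)$.

The connection $\nabla$ differs from that of $\gamma$ by the term $\partial_r\times\kk e$, while $B=v_rM_\perp^{-1}(\partial_r\times e)+o$.
In terms of the eigenvalues $\kk_1,\kk_2$ of $\kk$, the coefficients of their difference are
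\[
\kk_1-\frac{v_r}{1+v_r\kk_2}=\frac{\kk_1-v_r/(\ch^2-\beta^2)}{1+v_r\kk_2}=\mathcal O(e^{-4r})
\]
and the same with $1\leftrightarrow2$.
Since $e=\mathcal O(e^r)$, the connection $D$ tends to that of $\gamma$ at the stated rate.

\begin{thebibliography}{99}
\small

\bibitem{Bak} D.~Bak, M.~Gutperle, and S.~Hirano, ``A dilatonic deformation of AdS$_5$ and its field theory dual,'' arXiv:hep-th/0304129.

\bibitem{DGG} N.~Drukker, D.~Gaiotto, and J.~Gomis, ``The virtue of defects in 4D gauge theories and 2D CFTs,'' arXiv:1003.1112.

\bibitem{Gaiotto} D.~Gaiotto, ``$\mathcal N=2$ dualities,'' arXiv:0904.2715.

\bibitem{Estes} J.~Estes, K.~Jensen, A.~O'Bannon, E.~Tsatis, and T.~Wrase, ``On holographic defect entropy,'' arXiv:1403.6475.

\bibitem{Bachas} C.~P.~Bachas, I.~Brunner, M.~R.~Douglas, and L.~Rastelli, ``Calabi's diastasis as interface entropy,'' arXiv:1311.2202.

\bibitem{GO} K.~Goto and T.~Okuda, ``Interface entropy in four dimensions as Calabi's diastasis on the conformal manifold,'' arXiv:1805.09981.

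\bibitem{Calabi} E.~Calabi, ``Isometric imbedding of complex manifolds,'' \emph{Ann. of Math.} \textbf{58} (1953) 1.

\bibitem{GGK} E.~Gerchkovitz, J.~Gomis, and Z.~Komargodski, ``Sphere partition functions and the Zamolodchikov metric,'' arXiv:1405.7271.

\bibitem{GNNO} K.~Goto, L.~Nagano, T.~Nishioka, and T.~Okuda, ``Janus interface entropy and Calabi's diastasis in four-dimensional $\mathcal N=2$ superconformal field theories,'' arXiv:2005.10833.

\bibitem{Karch} A.~Karch, A.~Sanyal, R.~C.~Spieler, and M.~Wang, ``One-point functions in 2D and 4D SUSY Janus,'' arXiv:2604.03185.

\bibitem{He} D.~He, C.~F.~Uhlemann, and P.~Vallarino, ``One-point functions of the Lagrangian in $\mathcal N=4$ SYM with boundaries, defects and interfaces,'' arXiv:2609.09303.

\bibitem{Gautason} F.~F.~Gautason, ``New analytic Janus and $S^4$ solutions for $\mathcal N=2^*$,'' arXiv:2610.17238.

\bibitem{RT} S.~Ryu and T.~Takayanagi, ``Holographic derivation of entanglement entropy from AdS/CFT,'' arXiv:hep-th/0603001.

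\bibitem{KS} K.~Krasnov and J.-M.~Schlenker, ``On the renormalized volume of hyperbolic 3-manifolds,'' arXiv:math/0607081.

\bibitem{Bers} L.~Bers, ``Simultaneous uniformization,'' \emph{Bull. Amer. Math. Soc.} \textbf{66} (1960) 94.

\bibitem{NVvN} H.~Nastase, D.~Vaman, and P.~van Nieuwenhuizen, ``Consistent nonlinear KK reduction of 11d supergravity on $AdS_7\times S_4$ and self-duality in odd dimensions,'' arXiv:hep-th/9905075.

\bibitem{PS} M.~Pernici and E.~Sezgin, ``Spontaneous compactification of seven-dimensional supergravity theories,'' \emph{Class. Quant. Grav.} \textbf{2} (1985) 673.

\bibitem{GKW} J.~P.~Gauntlett, N.~Kim, and D.~Waldram, ``M-fivebranes wrapped on supersymmetric cycles,'' arXiv:hep-th/0012195.

\bibitem{MN} J.~M.~Maldacena and C.~N\'u\~nez, ``Supergravity description of field theories on curved manifolds and a no go theorem,'' arXiv:hep-th/0007018.

\bibitem{GM} D.~Gaiotto and J.~Maldacena, ``The gravity duals of $\mathcal N=2$ superconformal field theories,'' arXiv:0904.4466.

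\bibitem{JO} K.~Jensen and A.~O'Bannon, ``Holography, entanglement entropy, and conformal field theories with boundaries or defects,'' arXiv:1309.4523.

\bibitem{TY} Y.~Tachikawa and K.~Yonekura, ``Anomalies involving the space of couplings and the Zamolodchikov metric,'' arXiv:1710.03934, equation (3.17).

\bibitem{McMullen} C.~T.~McMullen, ``The moduli space of Riemann surfaces is K\"ahler hyperbolic,'' \emph{Ann. of Math.} \textbf{151} (2000) 327.

\bibitem{TT} L.~A.~Takhtajan and L.-P.~Teo, ``Liouville action and Weil-Petersson metric on deformation spaces, global Kleinian reciprocity and holography,'' \emph{Commun. Math. Phys.} \textbf{239} (2003) 183.

\bibitem{BBB} M.~Bridgeman, J.~Brock, and K.~Bromberg, ``Schwarzian derivatives, projective structures, and the Weil-Petersson gradient flow for renormalized volume,'' arXiv:1704.06021.

\bibitem{Brock} J.~Brock, ``The Weil-Petersson metric and volumes of 3-dimensional hyperbolic convex cores,'' \emph{J. Amer. Math. Soc.} \textbf{16} (2003) 495.

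\bibitem{Schlenker} J.-M.~Schlenker, ``The renormalized volume and the volume of the convex core of quasifuchsian manifolds,'' arXiv:1109.6663.

\bibitem{KM} S.~Kojima and G.~McShane, ``Normalized entropy versus volume for pseudo-Anosovs,'' \emph{Geom. Topol.} \textbf{22} (2018) 2403.

\bibitem{GKL} D.~Gang, N.~Kim, and S.~Lee, ``Holography of wrapped M5-branes and Chern-Simons theory,'' arXiv:1401.3595.

\bibitem{GMMW} J.~P.~Gauntlett, O.~A.~P.~Mac Conamhna, T.~Mateos, and D.~Waldram, ``AdS spacetimes from wrapped M5 branes,'' arXiv:hep-th/0605146.

\bibitem{GV} J.~P.~Gauntlett and O.~Varela, ``Consistent Kaluza-Klein reductions for general supersymmetric AdS solutions,'' arXiv:0707.2315.

\bibitem{GMPS} M.~Gabella, D.~Martelli, A.~Passias, and J.~Sparks, ``$\mathcal N=2$ supersymmetric AdS$_4$ solutions of M-theory,'' arXiv:1207.3082.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer (2001).

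\bibitem{Savin} O.~Savin, ``Small perturbation solutions for elliptic equations,'' \emph{Comm. Partial Differential Equations} \textbf{32} (2007) 557.

\end{thebibliography}

\end{document}
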